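\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Binding and kinematic protection of the Higgs mode in a Dirac superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically where the Higgs mode of the half-filled attractive Hubbard model is a bound state, and which decay channels remain open to it. In the generalized random phase approximation, for any real finite-range hopping between two sublattices in two dimensions, the mode lies strictly below the quasiparticle-pair continuum if and only if its momentum does not connect two band nodes. On the honeycomb lattice it is therefore bound at every momentum except $\Gamma$, $K$ and $K'$, throughout the superfluid phase. Its binding energy near $\Gamma$ is $\sqrt3\pi t^2q^2/[16U\ln(1/q)]$. For a gap $\Delta\ge5t$, we prove that conservation of energy and momentum forbids every decay except conversion into at least $5\Delta^2/(9t^2)$ Goldstone bosons. In an expansion in the inverse number of flavors, the width then vanishes through twelfth order, although the Goldstone modes are gapless.
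\end{abstract}

\maketitle

\textit{Introduction}--
The Higgs mode of an ordered phase is an oscillation in the magnitude of its order parameter. In a neutral Fermi superfluid it has two ways to decay. It can break a Cooper pair, since BCS theory places it at or above the threshold $2\Delta$~\cite{LV,Kurkjian}. It can also emit Goldstone bosons~\cite{Podolsky}. The first channel has been found to close under energy-dependent interactions~\cite{Barankov}, confinement~\cite{Bruun}, strong correlations~\cite{Lorenzana}, fluctuation corrections~\cite{Tian} and phonon retardation~\cite{Dzero}. In magnets, the second can be closed by an anisotropy that gaps the Goldstone modes~\cite{Su}.

Tsuchiya, Ganesh and Nikuni~\cite{TGN} proposed that a Dirac band structure alone can prevent pair breaking. They studied the attractive Hubbard model
\begin{equation}
H=-\sum_{i,j,\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}
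-U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right)
\label{H}
\end{equation}
on the honeycomb lattice, which is superfluid at half-filling for $U>U_c$~\cite{Zhao}. Solving the generalized random phase approximation (GRPA) numerically at selected couplings, they found a Higgs pole below the continuum over much of the Brillouin zone. They expected Goldstone emission to broaden it beyond the GRPA.

Their analytic argument compares $\omega_{\rm H}^2\simeq4\Delta^2+v_F^2q^2$ with a continuum edge $\omega_{\rm edge}^2\simeq4\Delta^2+2v_F^2q^2$. However, two quasiparticles that share the momentum equally have squared energy $4\Delta^2+v_F^2q^2$. With this corrected edge, the argument does not decide whether the mode is bound.

In this letter we settle that question and then address Goldstone emission. We work at half-filling and zero temperature, with hopping only between the sublattices. There are three findings.
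(i) The GRPA Higgs pole is strictly below the continuum for every $U>U_c$ and every momentum except $\Gamma$, $K$ and $K'$. This follows from a necessary and sufficient criterion valid for general two-sublattice hopping.
(ii) The binding near $\Gamma$ comes from a nonanalytic term $q^2/\ln(1/q)$, whose coefficient we obtain.
(iii) For $\Delta\ge5t$ the whole Higgs branch satisfies the Landau criterion with respect to the Goldstone modes. Its only possible decay is into fourteen or more Goldstone bosons.

\textit{Mean field theory}--
Consider a two-dimensional lattice with two sites per cell and real, finite-range hopping between the sublattices. Let $\gamma_{\bm p}$ be the Fourier transform of the hopping, and call its zeros \textit{nodes}. On the honeycomb lattice,
\begin{equation}
\gamma_{\bm p}=-t\sum_{j=1}^3e^{i\bm p\cdot\bm e_j},
\label{gamma}
\end{equation}
where the bond vectors $\bm e_j$ have unit length. The nodes are $K$ and $K'$, and $v_F=3t/2$.

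The quasiparticle energy is $E_{\bm p}=\sqrt{\Delta^2+|\gamma_{\bm p}|^2}$. In the superfluid, $\Delta>0$ solves
\begin{equation}
\frac1U=\int_{\bm p}\frac1{E_{\bm p}},\qquad
\int_{\bm p}\equiv\lim_{N\to\infty}\frac1N\sum_{\bm p}.
\label{gap}
\end{equation}
Here $N$ counts sites, so $\int_{\bm p}$ is one half of the zone average. For Eq.~(\ref{gamma}) the average of $|\gamma_{\bm p}|^2$ is $3t^2$, and Jensen's inequality gives
\begin{equation}
U\le2\sqrt{\Delta^2+3t^2}.
\label{Ubound}
\end{equation}
In particular, $U\ge10.6t$ implies $\Delta\ge5t$.

\textit{Generalized random phase approximation}--
Unprimed and primed quantities refer to $\bm p$ and $\bm p+\bm q$. We write $x=|\gamma|^2$, $x'=|\gamma'|^2$ and $\Omega=E+E'$, so that $\omega_{\rm edge}(\bm q)=\min_{\bm p}\Omega$. For $0\le\omega<\omega_{\rm edge}$, define the positive weights
\begin{equation}
\rho=\frac{\Omega}{2EE'},\qquad W=\frac{\rho}{\Omega^2-\omega^2},\qquad w=\int_{\bm p}W,
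\end{equation}
and the averages
\begin{equation}
a=\frac1w\int_{\bm p}W(x+x'),\qquad b=\frac2w\int_{\bm p}W\gamma'\gamma^*.
\end{equation}
The gap equation says $\int_{\bm p}\rho=1/U$. We use it to eliminate $U$, a standard step~\cite{NJL,LV,TGN}. The inverse propagators of the amplitude sector and the phase--density sector are then the sublattice matrices
\begin{align}
M_\parallel&=w\begin{pmatrix}a+4\Delta^2-\omega^2&b\\ b^*&a+4\Delta^2-\omega^2\end{pmatrix},\label{Mpar}\\
M_\perp&=w\begin{pmatrix}a-\omega^2-2\Delta\omega&b\\ b^*&a-\omega^2+2\Delta\omega\end{pmatrix}.\label{Mperp}
\end{align}
They reproduce the pole equations (10) and (11) of Ref.~\cite{TGN}, and are derived in Supplement A. The spin channel decouples. It is repulsive and has no pole below the edge.

\textit{Undamped Higgs mode}--
Set $s=\omega^2-4\Delta^2$. For an angle $\phi$, put $\tilde\gamma=e^{i\phi}\gamma$ and
\begin{equation}
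g=|\gamma'-\tilde\gamma|^2,\qquad
h=2\left(EE'-\Delta^2+{\rm Re}\,\gamma'\tilde\gamma^*\right).
\end{equation}
Both are nonnegative, because $EE'\ge\Delta^2+|\gamma||\gamma'|$. Their sum is $\Omega^2-4\Delta^2$. The lower eigenvalue of $M_\parallel$ therefore has two forms,
\begin{equation}
m(\omega)=\min_\phi\int_{\bm p}W(g-s)=\frac1U-\max_\phi\int_{\bm p}Wh.
\label{m}
\end{equation}
The Higgs energy $\omega_{\rm H}$ is the zero of $m$. Our first result is the following criterion.

\textit{For every $\Delta>0$, the amplitude response has a pole below $\omega_{\rm edge}(\bm q)$ if and only if $\bm q$ is not the difference of two nodes. The lowest pole then satisfies $2\Delta\le\omega_{\rm H}(\bm q)<\omega_{\rm edge}(\bm q)$.}

To prove it, note that the first form in Eq.~(\ref{m}) gives $m>0$ for $\omega<2\Delta$. The second shows that $m$ is continuous and strictly decreasing. If $\bm q$ connects two nodes, then $\omega_{\rm edge}=2\Delta$ and there is no pole below the edge.

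Otherwise, let $\bm p_0$ minimize $\Omega$. At least one of $\gamma,\gamma'$ is nonzero there, so $EE'>\Delta^2$ near $\bm p_0$. Averaging over $\phi$ gives
\begin{equation}
m(\omega)\le\frac1U-2\int_{\bm p}\frac{\rho\,(EE'-\Delta^2)}{\Omega^2-\omega^2}.
\end{equation}
Since $\Delta>0$, $\Omega$ is smooth and $\Omega^2-\omega_{\rm edge}^2\le C|\bm p-\bm p_0|^2$. The integral thus diverges as $\omega\uparrow\omega_{\rm edge}$, and $m$ has exactly one zero. This completes the proof. The divergence is the same one that binds a particle in any weak two-dimensional well~\cite{Simon}.

On the honeycomb lattice the exceptional momenta are $\Gamma$, $K$ and $K'$, where we define $\omega_{\rm H}=2\Delta$. On the anisotropic lattice of Ref.~\cite{Tarruell}, with nodes at $\pm\bm p_D$, they are $0$ and $\pm2\bm p_D$. On the square lattice every $\bm q$ connects two points of the lines $p_x\pm p_y=\pi$, so the mode is never bound.

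Equation~(\ref{m}) also yields a variational principle. Let $\|\psi\|^2=\int_{\bm p}\psi^2$ and $u=\sqrt{U\rho}$, so that $\|u\|=1$. The operator $g+h-|\sqrt h\,u\rangle\langle\sqrt h\,u|$ is a rank-one perturbation of multiplication by $\Omega^2-4\Delta^2$. It has an eigenvalue $s$ below its continuum exactly when $U\int_{\bm p}Wh=1$. Completing the square in its quadratic form gives
\begin{equation}
s_{\rm H}(\bm q)\equiv\omega_{\rm H}^2-4\Delta^2
=\inf_{\phi,\,c,\,\|\psi\|=1}
\left(\|\sqrt g\,\psi\|^2+\|\sqrt h\,\psi-cu\|^2\right),
\label{var}
\end{equation}
with real $c$ and $\psi$. At the exceptional momenta both sides vanish. We use this formula below to bound the slope of the Higgs branch.

\textit{Binding energy}--
From now on we take the isotropic honeycomb lattice. Let $\epsilon_b=\omega_{\rm edge}-\omega_{\rm H}$. For $q\to0$ at fixed $U>U_c$, Supplement B gives $\omega_{\rm edge}^2=4\Delta^2+v_F^2q^2+O(q^4)$ and
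\begin{equation}
\omega_{\rm H}^2=4\Delta^2+v_F^2q^2-\frac{\sqrt3\pi\Delta}{4U}\,\frac{t^2q^2}{\ln(1/q)}\,[1+o(1)],
\qquad
\epsilon_b\simeq\frac{\sqrt3\pi}{16}\,\frac{t^2}{U}\,\frac{q^2}{\ln(1/q)}.
\label{Gamma}
\end{equation}
The attraction comes from the identity $|\nabla\gamma_{\bm p}|^2=2v_F^2-|\gamma_{\bm p}|^2/2$. Its last term is lost if the velocity is replaced by its value at the Dirac points, as in Ref.~\cite{TGN}.

Near the zone corners the binding is much weaker. For $\bm q=\bm K+\bm\kappa$ and $\kappa\to0$,
\begin{equation}
\ln\frac{t}{\epsilon_b}\simeq\frac{64\pi}{3\sqrt3}\,\frac{\Delta X_K}{\kappa^2},\qquad
X_K=\int_{\bm p}\frac{\rho\,(x+x')}{\Omega^2-4\Delta^2}\bigg|_{\bm q=\bm K}.
\label{K}
\end{equation}
At the $M$ point the edge is exactly $2\sqrt{\Delta^2+t^2}$, and for $U/t\to\infty$
\begin{equation}
\epsilon_b(M)\simeq2(\sqrt5-2)\,t^2/U.
\label{Mpoint}
\end{equation}

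\textit{Decay into Goldstone modes}--
To list the possible decay products we need all the other poles. By Eq.~(\ref{Mperp}), a phase--density pole below the edge satisfies
\begin{equation}
a-\omega^2=\pm\sqrt{4\Delta^2\omega^2+|b|^2}.
\label{trans}
\end{equation}
The lower sign requires $\omega^2-a\ge2\Delta\omega$. Then $\omega\ge2\Delta$, and so $\omega^2-a\ge4\Delta^2$. The diagonal of $M_\parallel$ is nonpositive at such a frequency, which implies $m(\omega)\le0$ and $\omega\ge\omega_{\rm H}(\bm q)$.

The upper sign describes the degenerate Anderson--Bogoliubov and Leggett modes. We call any root with this sign a Goldstone boson and denote its energy by $\omega_{\rm G}$. It obeys
\begin{equation}
\omega_{\rm G}^2+2\Delta\omega_{\rm G}\le a\le18t^2.
\label{apriori}
\end{equation}
Thus decay into two Goldstone bosons is already impossible for $\Delta>\sqrt6\,t$. Every other collective mode, and every quasiparticle pair, has energy at least $\omega_{\rm H}$ at its total momentum. We call these excitations \textit{gapped}.

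The remaining danger is Cherenkov emission, in which the Higgs mode radiates Goldstone bosons and leaves a gapped excitation behind. A large gap does not by itself exclude this. At strong coupling the Higgs and Goldstone bandwidths are both of order $t^2/\Delta$, so the outcome depends on numerical constants.

For $\bm k\ne0$ in the first Brillouin zone, let $\ell=\max_{i,j}\bm k\cdot(\bm e_i-\bm e_j)$, so that $0<\ell\le4\pi/3$. In Supplements C and D we prove that, for $\Delta\ge5t$ and all $\bm q$,
\begin{gather}
|\omega_{\rm H}(\bm q+\bm k)-\omega_{\rm H}(\bm q)|\le2.14\,\frac{t^2}{\Delta}\sin\frac\ell2,\label{LipH}\\
2.16\,\frac{t^2}{\Delta}\sin\frac\ell2\le\omega_{\rm G}(\bm k)\le3.6\,\frac{t^2}{\Delta}.\label{Gbounds}
\end{gather}
These bounds give our result on decay.

\textit{Let $\Delta\ge5t$ and $\bm q\ne\Gamma,K,K'$. Any state of two or more positive-energy GRPA excitations with total momentum $\bm q$ and total energy $\omega_{\rm H}(\bm q)$ consists only of Goldstone bosons. Their number satisfies}
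\begin{equation}
n\ge\frac{5\Delta^2}{9t^2},\qquad\text{and hence}\quad n\ge14.
\label{n}
\end{equation}

Quasiparticles are created in pairs, so we can classify final states by their number of gapped excitations. Two of them cost at least $4\Delta$. This is too much, since $\omega_{\rm H}\le2\sqrt{\Delta^2+t^2}$ (Supplement C). A quasiparticle pair alone costs at least $\omega_{\rm edge}(\bm q)>\omega_{\rm H}(\bm q)$. One gapped excitation together with Goldstone bosons of momenta $\bm k_1,\dots,\bm k_n$ costs at least
\begin{equation}
\omega_{\rm H}\Big(\bm q-\sum_i\bm k_i\Big)+\sum_i\omega_{\rm G}(\bm k_i)>\omega_{\rm H}(\bm q),
\end{equation}
by repeated use of Eqs.~(\ref{LipH}) and (\ref{Gbounds}). Only states without a gapped excitation remain. They require $3.6\,nt^2/\Delta\ge2\Delta$, which is Eq.~(\ref{n}).

A count $n\sim U^2/t^2$ is familiar from the recombination of doublons and holes into magnons in Mott insulators~\cite{Sensarma,Lenarcic}. The additional point here is that every channel which preserves the broken pair is closed as well, along the entire branch.

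To convert this into a statement about the width, take $N_f$ flavors with interaction $-(U/N_f)\sum_i\bm\eta_i^2$. Here $\bm\eta_i$ is the pairing pseudospin~\cite{Zhang} summed over flavors. Gaussian fluctuations about the saddle point give Eqs.~(\ref{Mpar}) and (\ref{Mperp}), and $N_f=1$ is Eq.~(\ref{H}) with coupling $3U/2$.

In the $1/N_f$ expansion, the width is a sum over cuts through states of GRPA excitations. An amplitude with $n+1$ collective legs is of order $N_f^{(1-n)/2}$, so an $n$-boson cut first contributes at order $N_f^{1-n}$. For $\Delta\ge5t$ the width therefore vanishes through order $N_f^{-12}$. The first order that can contribute grows at least as $5\Delta^2/(9t^2)-1$. An open two-boson channel would contribute at order $1/N_f$.

\textit{Visibility and scope}--
The binding near the zone corners is exponentially small and would be difficult to resolve. At $M$ it remains comparable to the Higgs bandwidth even at strong coupling. This supports the choice of the $M$ point for spectroscopy in Ref.~\cite{TGN}. That work uses second-neighbor hopping to give the mode a density component. We have not treated such hopping, or doping.

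Findings (i) and (ii) are exact statements about the GRPA. Finding (iii) is an exact statement about its spectrum, and the threshold $5t$ is sufficient but is not claimed to be optimal. The consequence for the width is perturbative in $1/N_f$ at fixed $\Delta/t$. It does not give a numerical lifetime at $N_f=1$, where quasiparticles are strongly dressed by Goldstone modes~\cite{Raczkowski}.

\clearpage
\section*{Supplementary Materials}

We set $t=1$. An overline denotes the zone average, $\overline{F}=2\int_{\bm p}F$.

\subsection*{A. The GRPA kernels}

A staggered particle--hole transformation of the down spins turns the pairing field into a staggered pseudospin field~\cite{Zhang}. Quantizing along that field gives the mean field Hamiltonians and band projectors
\begin{equation}
H_\sigma(\bm p)=\begin{pmatrix}\sigma\Delta&\gamma_{\bm p}\\ \gamma_{\bm p}^*&-\sigma\Delta\end{pmatrix},\qquad
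P^\pm_\sigma=\frac12\left(1\pm\frac{H_\sigma}{E}\right),\qquad\sigma=\pm1.
\end{equation}
Amplitude fluctuations are longitudinal, while phase and density fluctuations are transverse. With sublattice indices $\nu,\nu'$, the bubble is
\begin{equation}
\Pi^{\sigma\sigma'}_{\nu\nu'}=2\int_{\bm p}\sum_\pm
\frac{P^\pm_{\sigma,\nu\nu'}(\bm p+\bm q)\,P^\mp_{\sigma',\nu'\nu}(\bm p)}{\Omega\mp\omega}.
\end{equation}
The GRPA kernels are $M_\parallel=1/U-(\Pi^{++}+\Pi^{--})/2$ and $M_\perp=1/U-\Pi^{+-}$. Inserting the projectors,
\begin{gather}
M_\parallel=\frac1U-\int_{\bm p}WT,\qquad
T=2\begin{pmatrix}EE'-\Delta^2&-\gamma'\gamma^*\\ -\gamma'^*\gamma&EE'-\Delta^2\end{pmatrix},\label{T}\\
M_\perp=\frac1U-2\int_{\bm p}W\begin{pmatrix}EE'+\Delta^2+\Delta\omega&-\gamma'\gamma^*\\ -\gamma'^*\gamma&EE'+\Delta^2-\Delta\omega\end{pmatrix}.
\end{gather}
Substituting $1/U=\int_{\bm p}W(\Omega^2-\omega^2)$ and $\Omega^2=x+x'+2\Delta^2+2EE'$ gives Eqs.~(\ref{Mpar}) and (\ref{Mperp}).

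\subsection*{B. Binding energy of the Higgs mode}

We will use the following integral over a small disk about one Dirac point, for $\delta\to0$. The cell area is $3\sqrt3/2$.
\begin{equation}
\frac{3\sqrt3}{4}\int\frac{d^2k}{(2\pi)^2}\frac1{\Delta(4v_F^2k^2+\delta)}
=\frac{\ln(1/\delta)}{16\sqrt3\pi\Delta}+O(1).
\label{log}
\end{equation}

\textit{Near $\Gamma$.}
Shift the two momenta to $\bm p\mp\bm q/2$. Let $d$ be the distance from $\bm p$ to the nearest node, so that $|\gamma_{\bm p}|$ is comparable to $d$. Both $\Omega^2$ and $g_0=|\gamma'-\gamma|^2$ are smooth and even in $\bm q$. Uniformly in $\bm p$,
\begin{align}
\Omega^2-4\Delta^2&=4|\gamma_{\bm p}|^2+v_F^2q^2+O(q^2d+q^4),\label{exp}\\
g_0&=|\bm q\cdot\nabla\gamma_{\bm p}|^2+O(q^4)=v_F^2q^2+O(q^2d+q^4).
\end{align}
Minimizing Eq.~(\ref{exp}) gives $\omega_{\rm edge}^2=4\Delta^2+v_F^2q^2+O(q^4)$.

Put $L=\ln(1/q)$ and evaluate $m$ at $s=v_F^2q^2-\delta$, where $\delta=\alpha q^2/L$ and $\alpha>0$ is fixed. Since $d/(d^2+\delta)\le1/(2\sqrt\delta)$,
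\begin{equation}
W=W_0\,[1+O(q\sqrt L)],\qquad W_0=\frac1{E_{\bm p}(4|\gamma_{\bm p}|^2+\delta)}.
\end{equation}
Equation~(\ref{log}), applied to both valleys, and the gap equation give
\begin{equation}
\int_{\bm p}W_0=\frac{L\,[1+o(1)]}{4\sqrt3\pi\Delta},\qquad
\int_{\bm p}W_0\,d=O(1),\qquad
\int_{\bm p}W_0|\gamma_{\bm p}|^2=\frac1{4U}+O(q^2).
\end{equation}

Next we show that $\phi=0$ is accurate enough. With $B=wb$, we have exactly
\begin{equation}
m=\int_{\bm p}W(g_0-s)-\left(|B|-{\rm Re}\,B\right).
\end{equation}
Here ${\rm Re}\,B\to1/(2U)$. Also ${\rm Im}\,\gamma'\gamma^*={\rm Im}(\gamma_{\bm p}^*\,\bm q\cdot\nabla\gamma_{\bm p})+O(q^3)$. The first term is $O(qd)$, and its integral against $W_0$ vanishes by threefold symmetry. Hence ${\rm Im}\,B=O(q^2\sqrt L)$ and $|B|-{\rm Re}\,B=O(q^4L)$.

In the remaining integral, replacing $W$ by $W_0$ costs $O(q^3\sqrt L)$. Threefold symmetry then replaces $|\bm q\cdot\nabla\gamma_{\bm p}|^2$ by
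\begin{equation}
\tfrac12q^2|\nabla\gamma_{\bm p}|^2=v_F^2q^2-\tfrac14q^2|\gamma_{\bm p}|^2,
\end{equation}
where we used $\bm e_i\cdot\bm e_j=-1/2$ for $i\ne j$. Therefore
\begin{equation}
m=\int_{\bm p}W_0\left(\delta-\tfrac14q^2|\gamma_{\bm p}|^2\right)+o(q^2)
=q^2\left[\frac{\alpha}{4\sqrt3\pi\Delta}-\frac1{16U}+o(1)\right].
\end{equation}
The bracket changes sign at $\alpha=\sqrt3\pi\Delta/(4U)$. Since $m$ is monotonic in $\omega$, this proves Eq.~(\ref{Gamma}).

\textit{Near $K$.}
Write $\bm q=\bm K+\bm\kappa$ and $\bm p=\bm K-\bm\kappa/2+\bm k$. As $3\bm K$ is a reciprocal lattice vector and $E_{-\bm p}=E_{\bm p}$, the function $\Omega$ is even in $\bm k$. For small $\kappa$ its only global minimum is at $\bm k=0$, and near it $\Omega^2-\omega_{\rm edge}^2=4v_F^2k^2[1+O(k+\kappa)]$.

At $\bm k=0$ we have $x=x'$, so the matrix $T$ of Eq.~(\ref{T}) has eigenvalues $0$ and $4x\simeq v_F^2\kappa^2$. Moreover $T(\bm k)-T(0)=O(\kappa k+k^2)$. Thus $W[T(\bm k)-T(0)]$ is bounded by the integrable function $C(1+1/k)$. For $2\Delta\le\omega<\omega_{\rm edge}$ and $\kappa\to0$, dominated convergence gives
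\begin{equation}
M_\parallel(\bm q,\omega)=M_\parallel(\bm K,2\Delta)-w\,T(0)+o(1).
\end{equation}

A threefold rotation of $\bm q$ leaves the off-diagonal element unchanged. At $\bm q=\bm K$ this rotation is also a reciprocal lattice shift, which multiplies that element by $e^{\pm2\pi i/3}$. The element therefore vanishes, and $M_\parallel(\bm K,2\Delta)$ is $X_K$ times the identity. The pole condition becomes $v_F^2\kappa^2w\to X_K$. The leading behavior of $w$ is Eq.~(\ref{log}) with $\delta=\omega_{\rm edge}^2-\omega_{\rm H}^2$, and Eq.~(\ref{K}) follows.

\textit{At $M$.}
Up to phases that can be absorbed in $\phi$, we have $\gamma=1+z$ and $\gamma'=1-z$, with $z=e^{i\bm p\cdot(\bm e_2-\bm e_1)}+e^{i\bm p\cdot(\bm e_3-\bm e_1)}$. The triangle inequality gives $\Omega^2\ge4\Delta^2+|\gamma+\gamma'|^2=4\Delta^2+4$, with equality on the line $z=0$.

The symmetry $\bm p\to-\bm p$ makes $b$ real, so only $\phi=0,\pi$ matter. For $\phi=\pi$ we have $g=4$, which gives no zero below the edge. For $\phi=0$ we have $g=4|z|^2$, and $h\to4$, $U\rho\to2$ uniformly as $\Delta\to\infty$. With $\zeta=1-s/4$, the pole equation tends to
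\begin{equation}
1=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\frac1{\zeta+4\cos^2\vartheta}=\frac1{\sqrt{\zeta(\zeta+4)}}.
\end{equation}
Hence $\zeta\to\sqrt5-2$. Since $\epsilon_b\simeq\zeta/\Delta$ and $U\simeq2\Delta$, this is Eq.~(\ref{Mpoint}).

\subsection*{C. Slope of the Higgs branch}

We have $|\gamma_{\bm p}|=1$ whenever two of its three terms cancel. For any $\bm q$, we can choose $\bm p$ with $\bm p\cdot(\bm e_1-\bm e_2)=(\bm p+\bm q)\cdot(\bm e_1-\bm e_3)=\pi$. Then $x=x'=1$, so $\omega_{\rm edge}^2\le4\Delta^2+4$ and
\begin{equation}
0\le s_{\rm H}(\bm q)\le4.
\label{s4}
\end{equation}

Now let $\Delta\ge5$. We carry a trial function in Eq.~(\ref{var}) from $\bm q$ to $\bm q+\bm k$. Let $\theta$ be the median of the three numbers $\bm k\cdot\bm e_j$, and for $0\le\tau\le1$ set
\begin{equation}
\tilde\gamma(\tau)=e^{i\phi+i\tau\theta/2}\gamma_{\bm p-\tau\bm k/2},\qquad
\gamma'(\tau)=e^{-i\tau\theta/2}\gamma_{\bm p+\bm q+\tau\bm k/2}.
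\end{equation}
After a shift of $\bm p$, the endpoint is the variational problem at momentum $\bm q+\bm k$ and angle $\phi+\theta$. A dot denotes $\partial_\tau$. By the choice of $\theta$,
\begin{equation}
|\dot{\tilde\gamma}|,\ |\dot\gamma'|\le\tfrac12\sum_j|\bm k\cdot\bm e_j-\theta|=\ell/2.
\end{equation}

\textit{Change of $g$ and $h$.}
Regard $\bm r=(\tilde\gamma,\Delta)$ and $\bm r'=(\gamma',-\Delta)$ as vectors in $\mathbb R^3$, of lengths $E$ and $E'$ and directions $\hat{\bm r}$ and $\hat{\bm r}'$. Then
\begin{equation}
h=2(EE'+\bm r\cdot\bm r')=EE'\,|\hat{\bm r}+\hat{\bm r}'|^2.
\end{equation}
So $\sqrt h$ is Lipschitz in $\tau$, as is $\sqrt g$. Where $h>0$, the gradients of $\sqrt h$ with respect to $\bm r'$ and $\bm r$ are $\lambda\bm n$ and $\bm n/\lambda$. Here $\lambda=\sqrt{E/E'}$, and $\bm n$ is the unit vector along $\hat{\bm r}+\hat{\bm r}'$. For almost every $\tau$ it follows that
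\begin{align}
(\partial_\tau\sqrt g)^2+(\partial_\tau\sqrt h)^2
&\le|\dot\gamma'-\dot{\tilde\gamma}|^2+|\lambda\dot\gamma'+\dot{\tilde\gamma}/\lambda|^2\nonumber\\
&=(1+\lambda^2)|\dot\gamma'|^2+(1+\lambda^{-2})|\dot{\tilde\gamma}|^2\nonumber\\
&\le\ell^2\left[1+\frac{(E-E')^2}{4EE'}\right]\le(1.005\,\ell)^2.
\label{gh}
\end{align}
The last step uses $|E-E'|\le9/(2\Delta)\le0.9$ and $EE'\ge25$.

\textit{Change of $u$.}
We have $\rho=(1/E+1/E')/2$ and $|\dot E|\le\ell\sqrt x/(2E)$. The Cauchy--Schwarz inequality gives $\dot\rho^2/\rho\le(\ell^2/8)(x/E^5+x'/E'^5)$. Therefore
\begin{equation}
\|\dot u\|^2=U\int_{\bm p}\frac{\dot\rho^2}{4\rho}
\le\frac{\ell^2}{16\Delta^4}\,U\!\int_{\bm p}\frac xE
\le\frac{3\ell^2}{16\Delta^4}.
\label{udot}
\end{equation}
Here $\overline{x/E}\le3\,\overline{1/E}$, because $1/E$ decreases with $x$.

\textit{Comparison.}
Fix a normalized $\psi$. Give $c$ its optimal value at $\tau=0$, namely $c=\int_{\bm p}u\sqrt h\,\psi$. Since $h\le\Omega^2-4\Delta^2\le2(x+x')$ and $\rho\le1/\Delta$, Eq.~(\ref{Ubound}) yields
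\begin{equation}
c^2\le U\int_{\bm p}\rho h\le\frac{6U}{\Delta}\le12\sqrt{1+3/25}<3.57^2.
\end{equation}
By Eqs.~(\ref{gh}) and (\ref{udot}), the norm of the pair $(\sqrt g\,\psi,\ \sqrt h\,\psi-cu)$ changes along the path by at most
\begin{equation}
\left(1.005+3.57\,\frac{\sqrt3}{100}\right)\ell<1.07\,\ell\equiv y.
\end{equation}
Taking the infimum over $\psi$ and $\phi$, and then exchanging the endpoints, we obtain
\begin{equation}
\left|\sqrt{s_{\rm H}(\bm q+\bm k)}-\sqrt{s_{\rm H}(\bm q)}\right|\le y.
\end{equation}

A difference of Higgs energies is at most the difference of $s_{\rm H}$ divided by $4\Delta$. If $y\le2$, Eq.~(\ref{s4}) bounds the difference of $s_{\rm H}$ by $4-(2-y)^2$. Hence
\begin{equation}
\Delta\,|\omega_{\rm H}(\bm q+\bm k)-\omega_{\rm H}(\bm q)|
\le y\left(1-\frac y4\right)\le1.07\,\ell\left(1-\frac{\ell^2}{24}\right)\le2.14\sin\frac\ell2.
\end{equation}
If $y>2$, the left side is at most $1$ by Eq.~(\ref{s4}), while $0.93<\ell/2\le2\pi/3$ gives $\sin(\ell/2)>1/2$. This proves Eq.~(\ref{LipH}).

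\subsection*{D. Bounds on the Goldstone branch}

Let $\Delta\ge5$, and let $\omega$ be a root of Eq.~(\ref{trans}) with the upper sign at momentum $\bm k$. Equation~(\ref{apriori}) gives $\omega\le1.8$, so $D\equiv\Delta^2-\omega^2/4\ge24$. Put $f=\sum_je^{i\bm k\cdot\bm e_j}$. Expanding in plane waves gives the moments
\begin{equation}
\overline x=3,\quad\overline{x^2}=15,\quad\overline{xx'}=6+|f|^2,\quad
\overline{\gamma'\gamma^*}=f,\quad
\overline{x\gamma'\gamma^*}=\overline{x'\gamma'\gamma^*}=5f.
\label{moments}
\end{equation}

\textit{The weight.}
At $x'=x$, $W$ equals the completely monotone function $V(x)=[4\sqrt{\Delta^2+x}\,(D+x)]^{-1}$. In general,
\begin{equation}
V\!\left(\frac{x+x'}2\right)\le W\le\frac{V(x)+V(x')}2.
\label{sandwich}
\end{equation}
The left inequality follows from $4EE'\le\Omega^2\le4\Delta^2+2(x+x')$. The right one follows from the arithmetic--geometric mean inequality applied to
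\begin{equation}
W=\frac12\int_0^\infty d\tau\,\cosh(\omega\tau)\,\frac{e^{-E\tau}}{E}\,\frac{e^{-E'\tau}}{E'}.
\end{equation}

From $\Delta^2\ge D\ge24$ we get
\begin{equation}
\frac{V(0)}{V(3)}\le\left(\frac98\right)^{3/2}<1.2,\qquad
\beta\equiv-\frac{V'(3)}{2V(3)}\le\frac1{36},\qquad
0<V''(x)\le\frac{15V(0)}{4D^2}.
\end{equation}
The variance of $x$ is $6$. Jensen's inequality and Taylor's theorem, applied to Eq.~(\ref{sandwich}), give
\begin{equation}
V(3)\le\overline W\le V(3)+3\max V''\le1.024\,V(3).
\label{Wbar}
\end{equation}

\textit{Upper bound.}
Since $W\le V(0)$, we have $a\le6V(0)/V(3)\le7.2$. Equation~(\ref{apriori}) then gives $\omega\le a/(2\Delta)\le3.6/\Delta$.

\textit{Lower bound.}
Let $\xi=(\gamma',\gamma)^T$ and $G=\overline{W\xi\xi^\dagger}$. Convexity of $V$ and Eq.~(\ref{sandwich}) give the matrix inequality
\begin{equation}
G\ge V(3)\,\overline{[1-\beta(x+x'-6)]\,\xi\xi^\dagger}.
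\end{equation}
By Eq.~(\ref{moments}), the right side has the nonnegative eigenvalues $V(3)(3\pm|f|)[1-\beta(1\pm|f|)]$. Since $|f|\le3$,
\begin{equation}
\det G\ge V(3)^2(9-|f|^2)(1-2\beta-8\beta^2)\ge0.938\,V(3)^2(9-|f|^2).
\label{det}
\end{equation}
The definitions of $a$ and $b$ imply $a^2-|b|^2\ge4\det G/\overline W^{\,2}$. On the other hand, squaring Eq.~(\ref{trans}) gives
\begin{equation}
a^2-|b|^2=\omega^2(4\Delta^2+2a-\omega^2)\le4(1.144)\,\Delta^2\omega^2.
\end{equation}
Combining these with Eqs.~(\ref{Wbar}) and (\ref{det}),
\begin{equation}
\Delta^2\omega^2\ge\frac{0.938}{1.144\times1.024^2}\,(9-|f|^2)\ge0.78\,(9-|f|^2).
\end{equation}

Finally, the three differences of the numbers $\bm k\cdot\bm e_j$ are $\ell_1$, $\ell_2$ and $\ell=\ell_1+\ell_2$. Hence
\begin{align}
9-|f|^2&=4\left[\sin^2\frac\ell2+1-\cos\frac\ell2\,\cos\frac{\ell_1-\ell_2}2\right]\nonumber\\
&\ge4\left[\sin^2\frac\ell2+1-\Big|\cos\frac\ell2\Big|\right]\ge6\sin^2\frac\ell2.
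\end{align}
Since $6\times0.78>2.16^2$, this proves Eq.~(\ref{Gbounds}). At $\bm k=0$ we have $a=|b|$, and the only root with the upper sign is $\omega=0$.

\end{document}
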